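\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Entire Willmore Graphs In Higher Dimensions]{Entire Willmore Graphs In Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an entire Willmore graph in $\R^{n+1}$ need not be minimal. For every $n\ge 10$ we construct a real analytic entire Willmore graph whose mean curvature is positive everywhere; moreover, each compact piece of this graph minimizes the Willmore energy among all oriented hypersurfaces with the same clamped boundary. It is also shown that, in every dimension, an entire Willmore graph is minimal when its energy grows sublinearly. In particular, the Bernstein theorem for Willmore graphs of finite energy holds if and only if $n\le 7$.
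\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma$ in $\R^{n+1}$, $n\ge2$, is called Willmore if it is critical for the energy $\int_\Sigma H^2d\mu$ under compactly supported variations. The Euler-Lagrange equation is (see \cite[Section 6]{FHT})
\begin{equation}\label{Willmore}
\Delta H+\Big(|A|^2-\frac12H^2\Big)H=0,
\end{equation}
where $A$ is the second fundamental form, $H$ is the sum of the principal curvatures and $\Delta$ is the Laplacian of the induced metric. For the graph of a function $u$ we use the upward unit normal $N$, so that
$$
v=\sqrt{1+|Du|^2},\qquad N=\frac{(-Du,1)}{v},\qquad H=\Div\Big(\frac{Du}{v}\Big).
$$
Then \eqref{Willmore} is a fourth order equation for $u$. The graph is entire if $u$ is smooth on all of $\R^n$.

The Bernstein problem for \eqref{Willmore} has recently been solved for $n=2$. Chen and Lamm \cite{CL} proved that an entire Willmore graph in $\R^3$ with $A\in L^2$ is a plane, and asked whether $H\in L^2$ is enough. This was confirmed by Luo and J. Sun \cite{LS1}. Chen, Lamm, Li and Wu \cite{CLLW} treated graphs of bounded slope, and Luo and L. Sun \cite{LS2} removed all assumptions. The case in which $H$ does not change sign is much easier, see \cite[Lemma 2.3]{CLLW}.

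Minimal hypersurfaces solve \eqref{Willmore}, and non-flat entire minimal graphs exist exactly when $n\ge8$ \cite{BDG}, \cite{Simons}. So the form of the Bernstein problem that makes sense in all dimensions is the following: is every entire Willmore graph minimal? We show that the answer is no, even for mean convex graphs that minimize the energy.

Let $\Sigma_0\subset\Sigma$ be a compact domain with smooth boundary. A \emph{competitor} for $\Sigma_0$ is a compact oriented smoothly immersed hypersurface $M$, of any topology, which has the same boundary as $\Sigma_0$, with the same unit normal and outward conormal along it. We call $\Sigma$ \emph{Willmore minimizing} if $\int_MH^2d\mu\ge\int_{\Sigma_0}H^2d\mu$ for all such $\Sigma_0$ and $M$. Let $B_R$ be the ball of radius $R$ about the origin in $\R^{n+1}$ and put
$$
E(R)=\int_{\Sigma\cap B_R}H^2d\mu .
$$

\begin{thm}\label{main}
For every $n\ge10$ there is a real analytic function $u:\R^n\to\R$ whose graph $\Sigma$ solves \eqref{Willmore} and has the following properties:
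\begin{enumerate}
\item $H>0$ at every point;
\item $\Sigma$ is Willmore minimizing;
\item $C^{-1}R^{n-2}\le E(R)\le CR^{n-2}$ for some constant $C$ and all large $R$.
\end{enumerate}
\end{thm}

We have found no non-minimal entire Willmore graph in the literature. Since $R^{2-n}E(R)$ is invariant under scaling, (3) says that these graphs stay a definite distance from being minimal at every large scale.

The idea of the construction is as follows. By translation invariance, \eqref{Willmore} can be written in divergence form: the map $X+2N/H$, where $X$ is the position vector, is harmonic with respect to the measure $H^2d\mu$. Conversely, \eqref{Willmore} holds as soon as one coordinate of this map is constant, and that is a second order condition. On a graph with rotational symmetry in some of the variables, we require the map to take values in the axis. The resulting equation is the minimal surface equation in two dimensions fewer.

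\begin{thm}\label{lift}
Let $3\le p\le n$ and let $u(\xi,y)$ be a smooth function on $\R^p\times\R^{n-p}$ that depends only on $|\xi|$ and $y$. Suppose that the restriction of $u$ to $\R^{p-2}\times\R^{n-p}$ solves the minimal surface equation. Then
\begin{enumerate}
\item the graph of $u$ solves \eqref{Willmore}, and $H=2u_r/(rv)$ where $r=|\xi|>0$;
\item if $p\ge4$, the graph of $u$ is Willmore minimizing.
\end{enumerate}
\end{thm}

In Section \ref{positive} we prove Theorem \ref{lift} and apply it to the minimal graph of Bombieri, De Giorgi and Giusti. To determine the sign of $H$ we prove a monotonicity property of that graph.

In Section \ref{growth} we use the same divergence structure to give a positive answer in every dimension under a growth condition on the energy. Nothing is assumed about the slope, the area growth or the sign of $H$.

\begin{thm}\label{main2}
Let $\Sigma$ be an entire Willmore graph in $\R^{n+1}$, $n\ge2$. If
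$$
\liminf_{R\to\infty}\frac{E(R)}{R}=0,
$$
then $\Sigma$ is minimal.
\end{thm}

This settles the finite energy question of Chen and Lamm in all dimensions.

\begin{cor}\label{main3}
Every entire Willmore graph in $\R^{n+1}$ with $H\in L^2$ is minimal. All such graphs are hyperplanes if and only if $n\le7$.
\end{cor}

We do not decide whether non-minimal entire Willmore graphs exist for $3\le n\le9$. Theorem \ref{lift} cannot produce them, since entire minimal graphs over $\R^{n-2}$ are then flat.

Several ingredients have antecedents. For $n=2$, the identity \eqref{key} below is due to Rigoli (see \cite[Section 2]{LS2}), and the divergence form of the graph equation appears in Deckelnick and Dziuk \cite{DD}. For $n=2$, Theorem \ref{main2} follows from \cite[Theorem 1.2]{CLLW}, and we take from that paper the idea of studying the height of $X+2N/H$ on the set where $H>0$. The linear model of Theorem \ref{lift}(1) is Weinstein's observation \cite{W} that an axially symmetric harmonic function becomes biharmonic when the dimension is raised by two. It is also akin to the classical fact that minimal surfaces in hyperbolic space are Willmore; see \cite{LP} for related correspondences between weighted minimal and Willmore type cylinders. In the proof of Theorem \ref{lift}(2) we complete a square as in Simon's monotonicity formula \cite{Simon}.

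\section{Entire solutions with positive mean curvature}\label{positive}

\subsection{Reduction to a second order equation}
Let $\Sigma$ be an oriented hypersurface in $\R^{n+1}$, and let $\nabla$ and $\Div_\Sigma$ be its gradient and divergence. With our sign convention,
\begin{equation}\label{basic}
\Delta X=HN,\qquad \Delta N=-|A|^2N-\nabla H .
\end{equation}
Set
$$
L=\Delta+|A|^2-\frac12H^2,
$$
so that \eqref{Willmore} reads $LH=0$.

\begin{lem}\label{identity}
Let $e\in\R^{n+1}$ be a fixed vector, $X_e=\lan X,e\ran$ and $N_e=\lan N,e\ran$. Then
\begin{equation}\label{key}
L(HX_e+2N_e)=X_e\,LH .
\end{equation}
If $\Sigma$ is Willmore, then on the set where $H\ne0$,
\begin{equation}\label{conservation}
\Div_\Sigma\Big(H^2\,\nabla\Big(X_e+\frac{2N_e}{H}\Big)\Big)=0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{basic} and the product rule,
\begin{align*}
L(HX_e)&=X_e\,LH+2\lan\nabla H,\nabla X_e\ran+H^2N_e,\\
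L(2N_e)&=-2\lan\nabla H,\nabla X_e\ran-H^2N_e .
\end{align*}
The sum of these is \eqref{key}. With $F=HX_e+2N_e$ we have
$$
\Div_\Sigma\big(H^2\nabla(F/H)\big)=\Div_\Sigma(H\nabla F-F\nabla H)=H\,LF-F\,LH ,
$$
which vanishes when $LH=0$.
\end{proof}

We write the points of $\R^{n+1}$ as $(\xi,y,z)\in\R^p\times\R^{n-p}\times\R$ and put $r=|\xi|$. We denote by $N'$ the component of $N$ in $\R^p$, and set $N_r=\lan N',\xi\ran/r$.

\begin{lem}\label{reduction}
Let $u$ be as in Theorem \ref{lift}. Then its graph satisfies $H=2u_r/(rv)$ for $r>0$, and
\begin{equation}\label{axis}
H\xi+2N'=0
\end{equation}
everywhere. Moreover, the graph is Willmore.
\end{lem}

\begin{proof}
Write $u=\varphi(r,y)$. For an integer $k\ge1$, regard $\varphi$ as a function on $\R^k\times\R^{n-p}$ that is radial in the first factor. For $r>0$ its graph has mean curvature
$$
H_k=\Big(\frac{\varphi_r}{v}\Big)_r+\Div_y\Big(\frac{D_y\varphi}{v}\Big)+(k-1)\frac{\varphi_r}{rv},
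$$
where $v=\sqrt{1+\varphi_r^2+|D_y\varphi|^2}$ does not depend on $k$. Our assumption is that $H_{p-2}=0$. Hence
$$
H=H_p-H_{p-2}=\frac{2\varphi_r}{rv}.
$$
Since $N'=-\varphi_r\,\xi/(rv)$, this gives \eqref{axis} for $r>0$, and then everywhere by continuity.

Now take $e$ in \eqref{key} to be the first coordinate vector of $\R^p$. By \eqref{axis} the left hand side is zero, so $\xi_1LH=0$. The set $\{\xi_1\ne0\}$ is dense in the graph, and therefore $LH=0$.
\end{proof}

\subsection{The minimizing property}
We split the energy into a square, a boundary term and a weighted area, and then calibrate the weighted area.

\begin{lem}\label{minimizing}
Let $u$ be as in Theorem \ref{lift}, with $p\ge4$. Then its graph $\Sigma$ is Willmore minimizing.
\end{lem}

\begin{proof}
Let $M$ be a competitor for $\Sigma_0\subset\Sigma$. In this proof $N$ and $H$ refer to $M$, and the choice $M=\Sigma_0$ is allowed. Near any point of $M$, at least $p-1\ge3$ of the functions $\xi_1,\dots,\xi_p$ belong to a system of local coordinates. Consequently $\{r=0\}$ has measure zero in $M$, and
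\begin{equation}\label{integrable}
\int_M r^{-2}d\mu<\infty .
\end{equation}

First, we rewrite the energy. For $r>0$ let
$$
s=\sqrt{|N'|^2-N_r^2}\in[0,1].
$$
This is the length of the component of $N$ tangent to the orbits of $O(p)$. The vector field $Y=(\xi/r^2,0,0)$ satisfies $\lan Y,N\ran=N_r/r$ and
$$
\Div_MY=\frac{p-|N'|^2}{r^2}-\frac{2(1-N_r^2)}{r^2}=\frac{p-2-s^2+N_r^2}{r^2}.
$$
It follows that
\begin{equation}\label{square}
H^2=\Big(H+\frac{2N_r}{r}\Big)^2+\frac{4(p-2-s^2)}{r^2}-4\big(\Div_MY+H\lan Y,N\ran\big).
\end{equation}
Set
$$
I(M)=\int_M\big(\Div_MY+H\lan Y,N\ran\big)d\mu .
$$
If $Y$ is replaced by the smooth field $Y_\delta=(\xi/(r^2+\delta^2),0,0)$, this integral equals the integral of the conormal component of $Y_\delta$ over $\partial M$. It therefore has the same value for $M$ and for $\Sigma_0$. Since $|Y_\delta|\le r^{-1}$ and $|DY_\delta|\le Cr^{-2}$, we can let $\delta\to0$ by \eqref{integrable}, and we obtain
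\begin{equation}\label{boundary}
I(M)=I(\Sigma_0).
\end{equation}

Next, we construct the calibration. Let $\overline N$ and $\overline H$ be the normal and the mean curvature of $\Sigma$, extended to $\R^{n+1}$ independently of $z$. Then $\Div\overline N=-\overline H$. By \eqref{axis}, the field $Z=r^{-2}\overline N$ satisfies
$$
\Div Z=-\frac{\overline H}{r^2}-\frac{2\lan\xi,\overline N{}'\ran}{r^4}=0\qquad\text{for } r>0 .
$$
The integral of $|Z|$ over a bounded part of $\{r=\delta\}$ is $O(\delta^{p-3})$, so $\Div Z=0$ on $\R^{n+1}$ in the sense of distributions.

Let $Z_\epsilon$ be the mollification of $Z$ by a nonnegative radial kernel. It is smooth and divergence free on $\R^{n+1}$, so it corresponds to an exact $n$-form. By Stokes' theorem it has the same flux through $M$ as through $\Sigma_0$. As $p\ge4$, the function $r^{-2}$ is superharmonic on $\R^{n+1}$, and hence $|Z_\epsilon|\le r^{-2}$. Letting $\epsilon\to0$ and using \eqref{integrable}, we get
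\begin{equation}\label{flux}
\int_M\frac{\lan\overline N,N\ran}{r^2}\,d\mu=\int_{\Sigma_0}\frac{1}{r^2}\,d\mu .
\end{equation}

Finally, $\overline N$ is orthogonal to the orbits of $O(p)$, so $\lan\overline N,N\ran\le\sqrt{1-s^2}$. Using $p\ge4$ once more,
$$
p-2-s^2\ge(p-2)\Big(1-\frac{s^2}{2}\Big)\ge(p-2)\sqrt{1-s^2}\ge(p-2)\lan\overline N,N\ran .
$$
We insert this in \eqref{square}, drop the square and integrate. By \eqref{boundary} and \eqref{flux},
$$
\int_MH^2d\mu\ge4(p-2)\int_{\Sigma_0}\frac{1}{r^2}\,d\mu-4I(\Sigma_0).
$$
On $\Sigma_0$ we have $s=0$ and $H+2N_r/r=0$ by \eqref{axis}. Thus \eqref{square} shows that the right hand side is the energy of $\Sigma_0$.
\end{proof}

\subsection{The graph of Bombieri, De Giorgi and Giusti}
Write $x=(x',x'')\in\R^4\times\R^4$, and set
$$
f(x)=\big(|x'|^2-|x''|^2\big)|x|,\qquad K_R=\{x\in\R^8:\ |x|\le R,\ |x'|\ge|x''|\}.
$$
Let $U_R$ be the solution of the minimal surface equation in $\{|x|<R\}$ that is continuous up to the boundary and equals $f$ on $\{|x|=R\}$. By uniqueness, $U_R$ depends only on $|x'|$ and $|x''|$, and it changes sign when $x'$ and $x''$ are interchanged. In particular $U_R=f$ on $\partial K_R$. We need the following result, which is the construction in the proof of \cite[Theorem B]{BDG}.

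\begin{thm}[Bombieri, De Giorgi, Giusti]\label{BDG}
We have $U_R\ge f$ on $K_R$. Along a sequence $R\to\infty$, the functions $U_R$ converge locally uniformly to a real analytic solution $U$ of the minimal surface equation on $\R^8$.
\end{thm}

Thus $U(x)=\Phi(|x'|,|x''|)$, where $\Phi(a,b)=U(ae_1,be_1)$ is real analytic on $\R^2$ and even in each variable, and
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(a,b)=-\Phi(b,a),\\
\Phi(a,b)\ge(a^2-b^2)\sqrt{a^2+b^2}\quad\text{for } a\ge b\ge0 .
\end{gathered}
\end{equation}

\begin{lem}\label{monotone}
$\Phi_a(a,b)\ge0$ for all $a,b\ge0$.
\end{lem}

\begin{proof}
For $x,\zeta\in\R^8$ write $x\preceq\zeta$ if $|x'|\le|\zeta'|$ and $|x''|\ge|\zeta''|$. The function $(a^2-b^2)\sqrt{a^2+b^2}$ is increasing in $a\ge0$ and decreasing in $b\ge0$. Together with \eqref{Phi}, this shows that
\begin{equation}\label{order}
f(x)\le f(\zeta)\le U(\zeta)\qquad\text{whenever } x\in K_R,\ x\preceq\zeta .
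\end{equation}
Fix $R$ and let
$$
m=\sup\{U_R(x)-U(\zeta):\ x\in K_R,\ x\preceq\zeta\}.
$$
For these pairs $|\zeta''|\le R$, so $U(\zeta)\ge f(\zeta)\to\infty$ as $|\zeta|\to\infty$. Hence the maximizing pairs form a nonempty compact set. Let $S\subset K_R$ be its projection to the first factor.

Suppose that $m>0$, and let $(x_0,\zeta_0)$ be a maximizing pair. By \eqref{order} and the equality $U_R=f$ on $\partial K_R$, the point $x_0$ lies in the interior of $K_R$. Since $U$ is invariant under $O(4)\times O(4)$, we may assume that $\zeta_0'=x_0'$ if $|\zeta_0'|=|x_0'|$, and that $\zeta_0''=x_0''$ if $|\zeta_0''|=|x_0''|$. Put $\tau=\zeta_0-x_0$. In each of the two factors, either the component of $\tau$ vanishes or the inequality in $x_0\preceq\zeta_0$ is strict. Therefore $x\preceq x+\tau$ for all $x$ near $x_0$, and the function
$$
U_R(x)-U(x+\tau)
$$
has a local maximum $m$ at $x_0$. It is the difference of two solutions of the minimal surface equation, so by the strong maximum principle it equals $m$ near $x_0$. This shows that $S$ is open in $\R^8$, which is impossible for a nonempty compact set.

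Hence $m\le0$. Letting $R\to\infty$, we find that $U(x)\le U(\zeta)$ whenever $|x'|\ge|x''|$ and $x\preceq\zeta$. That is, $\Phi_a\ge0$ and $\Phi_b\le0$ in the sector $a\ge b\ge0$. For $b\ge a\ge0$, the antisymmetry in \eqref{Phi} gives $\Phi_a(a,b)=-\Phi_b(b,a)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{lift} and Theorem \ref{main}}
Theorem \ref{lift} is the combination of Lemma \ref{reduction} and Lemma \ref{minimizing}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=6$, write $y=(y',y'')\in\R^4\times\R^{n-10}$, and define
$$
u(\xi,y)=\Phi(|\xi|,|y'|),\qquad \xi\in\R^6 .
$$
Since $\Phi$ is real analytic and even in each variable, $u$ is real analytic on $\R^n$. Its restriction to $\R^4\times\R^{n-6}$ is $U$, extended independently of $y''$, and so solves the minimal surface equation. By Theorem \ref{lift}, the graph $\Sigma$ of $u$ solves \eqref{Willmore} and satisfies (2).

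By Lemma \ref{monotone}, $H=2\Phi_a/(rv)\ge0$. By \eqref{Phi}, $\Phi_a$ does not vanish identically. The strong maximum principle for nonnegative solutions of the linear equation $LH=0$ now gives (1).

It remains to prove (3). Below, $c$ and $C$ denote positive constants that depend only on $n$. Let $B$ be any ball of radius $\rho$ in $\R^{n+1}$. We integrate $\Div\overline N=-\overline H\le0$ over the part of $B$ below $\Sigma$ and obtain
\begin{equation}\label{area}
\mu(\Sigma\cap B)\le|\partial B|=C\rho^n .
\end{equation}
The axis $\{r=0\}$ has dimension $n-5$. So for $\rho\le R$, the set $B_R\cap\{r\le\rho\}$ is covered by $C(R/\rho)^{n-5}$ balls of radius $2\rho$, and \eqref{area} yields
$$
\mu\big(\Sigma\cap B_R\cap\{r\le\rho\}\big)\le CR^{n-5}\rho^5 .
$$
By \eqref{axis}, $H^2=4N_r^2/r^2\le4/r^2$. Summing over $\rho=2^{-j}R$, $j\ge0$, we get $E(R)\le CR^{n-2}$.

For the lower bound, let
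$$
Q=\Big\{(y,z):\ \frac R8\le|y'|\le\frac R4,\ |y''|\le\frac R4,\ |z|\le\frac R4\Big\},
$$
and let $\Sigma'$ be the part of $\Sigma$ where $(y,z)\in Q$ and $R/16\le r\le R/2$. Then $\Sigma'\subset B_R$. If $R$ is large and $(y,z)\in Q$, then \eqref{Phi} gives
$$
\Phi(R/16,|y'|)\le-cR^3<z<cR^3\le\Phi(R/2,|y'|).
$$
Hence the map $(\xi,y,z)\mapsto(\xi/r,y,z)$ takes $\Sigma'$ onto $S^5\times Q$. Its Jacobian on $\Sigma'$ is $|N_r|r^{-5}$, so the area formula gives
$$
\int_{\Sigma'}|N_r|\,d\mu\ge\Big(\frac R{16}\Big)^5|S^5|\,|Q|\ge cR^n .
$$
By \eqref{area} and the Cauchy-Schwarz inequality, $\int_{\Sigma'}N_r^2\,d\mu\ge cR^n$. Since $H^2\ge N_r^2/R^2$ on $\Sigma'$, we conclude that $E(R)\ge cR^{n-2}$.
\end{proof}

\section{Entire solutions with sublinear energy growth}\label{growth}

In this section $\Sigma$ is the graph of an arbitrary smooth function $u$ on $\R^n$, and we apply Lemma \ref{identity} in the vertical direction.

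\subsection{The vertical conservation law}
On the open set $\Omega=\{H>0\}\subset\Sigma$ define
$$
q=u+\frac{2}{vH}.
$$
Then $q>u\ge-|X|$. Since $u$ and $v$ are locally bounded, $q\to+\infty$ at every boundary point of $\Omega$. In other words,
\begin{equation}\label{closed}
\{X\in\Omega:\ q(X)\le t\}\ \text{ is closed in $\Sigma$ for every } t\in\R .
\end{equation}
Because of this, no information on the structure of the zero set of $H$ will be needed.

\begin{lem}\label{constant}
Under the assumptions of Theorem \ref{main2}, $\nabla q=0$ on $\Omega$.
\end{lem}

\begin{proof}
Fix $t\in\R$. Let $w=\max\{t-q,0\}$ on $\Omega$ and $w=0$ elsewhere. By \eqref{closed}, $w$ is locally Lipschitz on $\Sigma$ and its support is contained in $\Omega$. Moreover,
\begin{equation}\label{linear}
0\le w\le|t|+|X| .
\end{equation}
By \eqref{conservation}, $\Div_\Sigma(H^2\nabla q)=0$ on $\Omega$. Therefore
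\begin{equation}\label{weak}
\int_\Sigma H^2\lan\nabla w,\nabla\phi\ran\,d\mu=0
\end{equation}
for every compactly supported Lipschitz function $\phi$ that vanishes on $\{w=0\}$.

Let $\eta_R=\min\{1,\max\{2-|X|/R,0\}\}$. This function equals $1$ on $\Sigma\cap B_R$, vanishes outside $B_{2R}$ and satisfies $|\nabla\eta_R|\le1/R$. Its support in $\Sigma$ is compact because the graph is entire.

Let $R>|t|$. We first take $\phi=w\eta_{2R}^2$ in \eqref{weak}. By the Cauchy-Schwarz inequality and \eqref{linear},
\begin{equation}\label{caccioppoli}
\int_{\Sigma\cap B_{2R}}H^2|\nabla w|^2d\mu\le4\int_\Sigma H^2w^2|\nabla\eta_{2R}|^2d\mu\le25\,E(4R).
\end{equation}
We then take $\phi=\min\{w,1\}\,\eta_R$ and use \eqref{caccioppoli} to get
$$
\int_{B_R\cap\{0<w<1\}}H^2|\nabla q|^2d\mu\le\frac1R\int_{\Sigma\cap B_{2R}}H^2|\nabla w|\,d\mu\le\frac{5E(4R)}{R}.
$$
The right hand side tends to zero along a sequence $R\to\infty$. Hence $\nabla q=0$ on $\{t-1<q<t\}$. As $t$ is arbitrary, the lemma follows.
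\end{proof}

\begin{lem}\label{empty}
If $\nabla q=0$ on $\Omega$, then $\Omega$ is empty.
\end{lem}

\begin{proof}
Suppose that $\Omega$ has a component $\Omega_0$. Then $q$ equals a constant $t$ on $\Omega_0$. By \eqref{closed} the closure of $\Omega_0$ lies in $\Omega$. So $\Omega_0$ is both open and closed in $\Sigma$, and $\Omega_0=\Sigma$.

It follows that $h=t-u=2/(vH)$ is positive on $\R^n$. Let $g^{ij}=\delta_{ij}-u_iu_j/v^2$. Since $vH=g^{ij}u_{ij}$, we have
$$
h\,g^{ij}h_{ij}=-2 .
$$
The function $\psi=h^2+|x|^2/(2n)$ tends to infinity as $|x|\to\infty$, so it attains its minimum on $\R^n$. At a minimum point $g^{ij}\psi_{ij}\ge0$. On the other hand, $g^{ij}h_ih_j=|Du|^2/v^2<1$ and $\sum_ig^{ii}\le n$, and so
$$
g^{ij}\psi_{ij}=2h\,g^{ij}h_{ij}+2g^{ij}h_ih_j+\frac1n\sum_ig^{ii}<-4+2+1<0 .
$$
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{main3}}

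\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{constant} and Lemma \ref{empty} show that $H\le0$. The graph of $-u$ satisfies the same assumptions and has mean curvature $-H$. Hence $H\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
If $H\in L^2$, then $E(R)$ is bounded, and the graph is minimal by Theorem \ref{main2}. For $n\le7$, every entire minimal graph over $\R^n$ is a hyperplane \cite{Simons}. For $n\ge8$, extend the function $U$ of Theorem \ref{BDG} to $\R^n$ independently of the remaining variables. Its graph is an entire Willmore graph with zero energy, and by \eqref{Phi} it is not a hyperplane.
\end{proof}

\end{document}
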